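\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Exact scattering matrix of the non-stationary elliptic\\[2pt]
Calogero--Sutherland model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the elliptic Calogero--Sutherland model with an imaginary period that decreases at constant speed from infinity to zero, that is, the non-stationary equation at imaginary level. We compute its scattering matrix in closed form, up to one overall constant phase, for all particle numbers, all positive coupling parameters and all speeds. The Sutherland eigenstate given by a Jack polynomial evolves into the Macdonald polynomial with the same label, multiplied by an explicit product of gamma and double gamma functions. In particular the scattering is complete, and the ground state evolves into Macdonald's $(q,t)$-ensemble. This solves the connection problem between the cusps $\tau=\ii\infty$ and $\tau=0$.
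\end{abstract}

\section{Introduction}

Langmann \cite{La} solved the elliptic Calogero--Sutherland (eCS) model by explicit series around the trigonometric limit, with the nome as small parameter. Here we treat a problem for this model that involves all values of the nome at once, and we solve it in closed form. We drive the system at constant speed from the trigonometric limit to the opposite, singular limit, and we determine what becomes of each eigenstate.

\subsection{Background}

Let $N\ge2$, $\lambda>0$ and $\T=\mathbb R/2\pi\Z$. The eCS Hamiltonian acts on symmetric functions in $L^2(\T^N)$ by
\begin{equation}\label{H}
H=-\sum_{j=1}^N\partial_j^2+2\lambda(\lambda-1)\sum_{j<k}V(x_j-x_k),\qquad
V(x)=\sum_{m\in\Z}\frac1{4\sin^2[(x+\ii\beta m)/2]} .
\end{equation}
For $\beta=\infty$ it is Sutherland's Hamiltonian \cite{Su}. Put $X_j=\ee^{\ii x_j}$ and $\Delta=\prod_{j<k}|X_j-X_k|$. The eigenfunctions for $\beta=\infty$ are $\Delta^\lambda J_n(X)$, where $n\in\Z^N$ is \emph{dominant} ($n_1\ge\dots\ge n_N$) and $J_n$ is the monic Jack (Laurent) polynomial. The eigenvalues are
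\begin{equation}
E_n=\sum_ja_j^2,\qquad a_j=a_j(n)=n_j+\tfrac12\lambda(N+1-2j).
\end{equation}
This basis fixes the self-adjoint extension, which for $\lambda>1/2$ is the one in \cite{La}. For finite $\beta$, $H$ is a bounded perturbation of it. As $\beta\to0$ the potential becomes the constant $1/\beta$ plus a singular contact term.

The \emph{non-stationary} eCS equation at level $k$ is $2k\,\partial_\beta\Psi+H\Psi=0$. It is the Knizhnik--Zamolodchikov--Bernard heat equation of a torus with one marked point and modulus $\tau=\ii\beta/2\pi$. We take $k=\ii\kappa$:
\begin{equation}\label{S}
2\ii\kappa\,\partial_\beta\Psi+H\Psi=0,\qquad \kappa>0 .
\end{equation}
This is the Schr\"odinger equation for a period $\beta$ that decreases at speed $2\kappa$. For each $n$ it has a unique solution $\Psi_n$ with
\begin{equation}\label{in}
\|\Psi_n(\beta)-\ee^{\ii\beta E_n/2\kappa}\Delta^\lambda J_n\|\to0\qquad(\beta\to\infty).
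\end{equation}
The problem is to find $\Psi_n$ at $\beta=0$.

\subsection{The nature of the solution}

Put
\begin{equation}
q=\ee^{-2\pi/\kappa},\qquad t=q^\lambda,\qquad \hbar=\frac\ii\kappa,\qquad
\nu=\frac{\lambda(\lambda-1)N(N-1)}{2\kappa}.
\end{equation}
(Thus $q$ is not the nome.) Let $P_n(X;q,t)$ be the monic Macdonald polynomial, and let $\xi_{jk}$ be the fractional part of $(x_j-x_k)/2\pi$. Our main result (Theorem~\ref{main}) is
\begin{equation}\label{out}
\lim_{\beta\to0}\beta^{-\ii\nu}\Psi_n(x;\beta)
=C\,A_n\,P_n(X;q,t)\prod_{j<k}h(\xi_{jk})\,h(1-\xi_{jk}) .
\end{equation}
Here $C$ is a constant independent of $n$, and
\begin{equation}\label{An}
A_n=\prod_{j<k}\prod_{m=0}^{n_j-n_k-1}\rho\bigl(m+\lambda(k-j)\bigr),\quad
\rho(d)=\frac{\gamma(d+\lambda)\gamma(d+1-\lambda)}{\gamma(d)\gamma(d+1)},\quad
\gamma(d)=\Gamma(1+\hbar d).
\end{equation}
Further, $h(\xi)=\Gamma_2(\xi+\lambda\hbar\,|\,1,\hbar)/\Gamma_2(\xi\,|\,1,\hbar)$, where $\Gamma_2$ is Barnes' double gamma function \cite{Ba}. We need only that $h$ is holomorphic in the closed quadrant $\re\xi,\im\xi\ge0$, that its only zero there is a simple one at $0$, and that
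\begin{equation}\label{h}
\frac{h(\xi+\hbar)}{h(\xi)}=\frac{\Gamma(\xi)}{\Gamma(\xi+\lambda\hbar)}=:B(\xi),\qquad
\frac{h(\xi+1)}{h(\xi)}=\hbar^{-\lambda}\frac{\Gamma(\xi/\hbar)}{\Gamma(\xi/\hbar+\lambda)} .
\end{equation}

The Macdonald polynomials are therefore the transition amplitudes of a driven gas governed by a differential operator, and $q$ measures the speed of the drive. They become Jack polynomials in the sudden limit $\kappa\to\infty$ and Schur polynomials in the adiabatic limit $\kappa\to0$. Unitarity fixes $|C|$. We do not determine the phase of $C$.

\subsection{Previous results}

The stationary eCS problem is solved by expansions at $\beta=\infty$ in \cite{La,KT}. See \cite{LNS} for the relativistic case and \cite{BDKR} for a recent gauge theory construction. For the non-stationary equation and its difference analogues there are integral solutions at special levels \cite{AL} and series solutions at $\beta=\infty$ \cite{Sh,DK}. None of these works addresses the connection to $\beta=0$.

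The closest earlier results concern integer $\lambda$ and positive integer level. There the theta function solutions span a finite-dimensional representation of the modular group \cite{EK}. Kirillov \cite{Ki} expressed the matrix of $\tau\mapsto-1/\tau$, in the corresponding modular category, through Macdonald polynomials at roots of unity; for $N=2$ see also \cite{FSV}. For continuous parameters, physical arguments predict that this transformation has a Macdonald or Ruijsenaars function as its kernel \cite{AS,HLP,BKK}. Formula \eqref{out} proves a statement of this kind for all $N$, with continuous coupling and continuous level. We know of no earlier proof in that setting.

Several ideas in the proof come from elsewhere. The Lax pair is built from the elliptic Dunkl operators of \cite{BFV}, as in \cite{Cha}. The associated flat connection and its relation to double affine Hecke algebras go back to \cite{Ch,CEE}. Its holonomies are loop operators in the sense of \cite{DGOT}. Deforming the time path inside a flat connection is the method of \cite{SY}. The rank one relation on partially symmetric vectors appears, for $q=1$, in \cite{Ob}.

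\subsection{Plan of the paper}

Section~\ref{s2} collects preliminary results. In Section~\ref{s3} we add a spectral parameter $z$ to \eqref{S}. Transport in $z$ along the period $\ii\beta$ is a conserved unitary operator, which we compute at both ends. In Section~\ref{s4} this gives \eqref{out} up to a phase function of $x$, and transport along the period $2\pi$ then gives that function. Section~\ref{s5} contains remarks. Two appendices contain the proofs of Lemmas~\ref{lax} and \ref{conn}.

\medskip\noindent\textbf{Notation:} We write $x_{jk}=x_j-x_k$, $d_{jk}=a_j-a_k$, and $K_{jk}$ for the exchange of $x_j$ and $x_k$. With $\ve_j$ the unit vectors, $j$ is \emph{addable} (\emph{removable}) for $n$ if $n+\ve_j$ ($n-\ve_j$) is dominant. A \emph{test function} is smooth and has compact support off the diagonals $x_j=x_k$. Inner products are antilinear in the first argument, and $b$ denotes positive constants.

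\section{Summary of preliminary results}\label{s2}

\subsection{A Lax pair}

The Kronecker function is the meromorphic continuation of
\begin{equation}\label{sig}
\sigma(x,z)=\tfrac12\cot\tfrac x2+\tfrac12\cot\tfrac z2+2\sum_{m,l\ge1}\ee^{-\beta ml}\sin(mx+lz).
\end{equation}
It is symmetric and $2\pi$-periodic, and $\sigma(x,z+\ii\beta)=\ee^{-\ii x}\sigma(x,z)$. With $\sigma'=\partial_x\sigma$ we have $\sigma'(x,0)=-V(x)$. Define
\begin{align}
L(z)&=-\ii\partial_1+\ii\lambda\sum_{j\ge2}\sigma(x_{1j},z)K_{1j},\\
H_z&=-\sum_j\partial_j^2+2\lambda\sum_{j<k}\bigl(\lambda V(x_{jk})+\sigma'(x_{jk},z_{jk})K_{jk}\bigr),
\end{align}
where $z_{1k}=z$ and $z_{jk}=0$ for $j>1$. The operator $H_0$ commutes with all permutations and equals $H$ on symmetric functions. We study the system
\begin{equation}\label{sys}
2\ii\kappa\,\partial_\beta F+H_zF=0,\qquad \kappa\,\partial_zF=L(z)F .
\end{equation}

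\begin{lemma}\label{lax}
(a) The operators $2\ii\kappa\partial_\beta+H_z$ and $\kappa\partial_z-L(z)$ commute. If $F$ solves \eqref{sys}, so does $\ee^{z/\kappa+\ii\beta/2\kappa}X_1F(z+\ii\beta,\beta)$.

(b) For $0<\re z<2\pi$,
\begin{equation}\label{dual}
\sigma(x,z)=\frac{2\pi}\beta\sum_{m\in\Z}\frac{\ee^{-(x+2\pi m)z/\beta}}{1-\ee^{-2\pi(x+2\pi m)/\beta}} .
\end{equation}
As $\beta\to0$, uniformly for $x$ in compact subsets of $(0,2\pi)$ and $|\re z|\le\pi$,
\begin{equation}\label{small}
\sigma(x,z)=\frac{2\pi}\beta\,\frac{\ee^{-xz/\beta}}{1-\ee^{-2\pi z/\beta}}+O(\ee^{-b/\beta}),\qquad V(x)=\frac1\beta+O(\ee^{-b/\beta}).
\end{equation}
\end{lemma}
\noindent(Proof in Appendix~\ref{aA}.)

\subsection{Jack polynomials and the function spaces}\label{jack}

Let $\cH=L^2(\T^N)$, and let $\cH'$ be the subspace of functions symmetric in $x_2,\dots,x_N$. Let $\Pi$ be the orthogonal projection onto the symmetric functions. On $\cH'$ we have $\sum_{j\ge2}K_{1j}=N\Pi-1$, and we put
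\begin{equation}
\Lambda=\frac\lambda\kappa(N\Pi-1),\qquad R=\ee^{\pi\Lambda}=t^{(1-N\Pi)/2},\qquad \eps=-\lambda\hbar .
\end{equation}
At $\beta=\infty$, $H_z$ becomes an operator $H_\infty$ independent of $z$, and $L(z)$ becomes
\[
L_\infty(z)=D+\frac{\ii\lambda}2\cot\frac z2\,\sum_{j\ge2}K_{1j},\qquad
D=-\ii\partial_1+\frac{\ii\lambda}2\sum_{j\ge2}\cot\frac{x_{1j}}2\,K_{1j}.
\]
On $\cH'$ its limits as $z\to\pm\ii\infty$ are the Cherednik operators $L^\pm=D\pm\kappa\Lambda/2$. We use the following standard facts on non-symmetric Jack polynomials \cite{Op,KS}. They are the $q\to1$ versions of those in the proof of Lemma~\ref{poly}.

\begin{itemize}
\item[(J1)] $\cH$ is the orthogonal sum of finite-dimensional blocks $\cH_n$. The block $\cH_n$ is spanned by $\Delta^\lambda$ times the non-symmetric Jack polynomials whose labels are permutations of $n$. It is invariant under the $K_{jk}$ and $D$. On it $H_\infty=E_n$, and $D$ is symmetric with norm $O(1+|n|)$. Moreover $X_k\cH_n\subset\bigoplus_j\cH_{n+\ve_j}$.
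\item[(J2)] On $\cV_n=\cH_n\cap\cH'$ the range of $\Pi$ is spanned by $\Delta^\lambda J_n$. The spectra of $L^+$ and $L^-$ on $\cV_n$ are simple and consist of the $a_j$ with $j$ addable and $j$ removable, respectively. Multiplication by $X_1$ maps the $a_j$-eigenline of $L^+$ in $\cV_n$ onto the $(a_j+1)$-eigenline of $L^-$ in $\cV_{n+\ve_j}$.
\end{itemize}

Let $\cH^m$ be the domain of $(1+H_\infty)^{m/2}$, and let $\cH^\infty=\bigcap_m\cH^m$. By (J1), a monomial $X^\mu$ changes $H_\infty^{1/2}$ by at most $\sum_j|\mu_j|$, so its norm on $\cH^m$ grows polynomially in $\mu$. Hence smooth functions are bounded multipliers of every $\cH^m$, and $\Delta^\lambda C^\infty(\T^N)\subset\cH^\infty$.

The differences $H_z-H_\infty$ and $L(z)-L_\infty(z)$ are sums of permutations with smooth coefficients. They are therefore bounded on every $\cH^m$, with norm $O(\ee^{-\beta+|\im z|})$ for $|\im z|\le\beta/2$ and large $\beta$. This defines $H_z$ and $L(z)$ on $\cH^\infty$. Off the diagonals they act by their differential expressions, so Lemma~\ref{lax}(a) holds on $\cH^\infty$. On this space $L(z)$ has adjoint $L(-\bar z)$, and both operators are symmetric for imaginary $z$.

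\subsection{Macdonald polynomials and a rigidity property}

Put
\[
W=\prod_{j\ne k}\frac{(X_j/X_k;q)_\infty}{(tX_j/X_k;q)_\infty},\qquad
r(d)=\frac{(1-q^{d+\lambda})(1-q^{d+1-\lambda})}{(1-q^d)(1-q^{d+1})} .
\]
The ratio $W/\Delta^2$ is bounded above and below. The $P_n$ are an orthogonal basis of the symmetric functions for the weight $W$, and \cite[VI.6, VI.9]{M1}
\begin{gather}
(X_1+\dots+X_N)P_n=\sum_{j\text{ addable}}\ \prod_{l<j}r(d_{lj}-1)\,P_{n+\ve_j},\label{pieri}\\
\frac{\int|P_n|^2W}{\int W}=\prod_{j<k}\prod_{m=0}^{n_j-n_k-1}r\bigl(m+\lambda(k-j)\bigr).\label{norm}
\end{gather}
The same formulas hold for $J_n$, with weight $\Delta^{2\lambda}$ and with $r$ replaced by its limit $r_0$ as $q\to1$. From $|\Gamma(1+\ii y)|^2=\pi y/\sinh\pi y$ we get
\begin{equation}\label{rho}
|\rho(d)|^2=r_0(d)/r(d),\qquad \rho(-d)=\overline{\rho(d-1)} .
\end{equation}

By a \emph{module} we mean a vector space $\bigoplus_n\cV_n$, with a projection $\Pi$ and invertible operators $Y$ and $M$, that has the following properties. We write $Y'=t^{1-N\Pi}Y$.
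\begin{itemize}
\item[(M1)] $\Pi$ and $Y$ preserve each $\cV_n$, and $\Pi$ has rank one there.
\item[(M2)] The spectra of $Y$ and $Y'$ on $\cV_n$ are simple and consist of the $q^{a_j}$ with $j$ addable and $j$ removable, respectively.
\item[(M3)] $M$ maps the $q^{a_j}$-eigenline of $Y$ in $\cV_n$ onto the $q^{a_j+1}$-eigenline of $Y'$ in $\cV_{n+\ve_j}$.
\end{itemize}
In particular $Y'M=qMY$.

\begin{lemma}\label{rigid}
Suppose that a block-preserving isomorphism between the ranges of $\Pi$ in two modules intertwines $\Pi M\Pi$. Then it extends to an isomorphism that intertwines $\Pi$, $Y$ and $M$.
\end{lemma}

\begin{proof}
If $j$ is addable and $l$ is removable, then $d_{lj}>\lambda$ for $l<j$ and $d_{lj}\le0$ for $l\ge j$. So $Y$ and $Y'/t=Y+(t^{-N}-1)\Pi Y$ have no common eigenvalue on $\cV_n$.

Let $v$ span $\Pi\cV_n$, and write $v=\sum v_j$ with $Yv_j=q^{a_j}v_j$. No $v_j$ vanishes, since otherwise a left eigenvector of $Y$ would also be one of $Y'/t$. So the $v_j$ are a basis. With $\Pi v_j=c_jv$,
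\[
\frac{\det(u-Y'/t)}{\det(u-Y)}=1-(t^{-N}-1)\sum_j\frac{c_jq^{a_j}}{u-q^{a_j}},
\]
so (M2) determines the $c_j$. Matching these bases therefore intertwines $\Pi$, $Y$ and $Y'$.

An eigenvector of $Y'$ annihilated by $\Pi$ would be an eigenvector of $Y$ and $Y'/t$ with the same eigenvalue, which is impossible. By (M3), $Mv_j$ is thus determined by $\Pi Mv_j$, and this is the $\cV_{n+\ve_j}$-component of $\Pi M\Pi v$.
\end{proof}

Define the Hall--Littlewood polynomials $Q_m$ by $\prod_j\frac{1-utX_j}{1-uX_j}=1+\sum_{m\ge1}Q_mu^m$.

\begin{lemma}\label{poly}
The Laurent polynomials symmetric in $X_2,\dots,X_N$ form a module with $M=X_1$, in which $P_n$ spans the range of $\Pi$ in block $n$. For $m\ge1$, $\Pi M^m\Pi$ acts on symmetric polynomials as multiplication by $Q_m/(1-t^N)$.
\end{lemma}

\begin{proof}
We use the polynomial representation of the double affine Hecke algebra \cite{M2,Kn}:
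\[
T_j=t^{1/2}+\frac{t^{1/2}X_j-t^{-1/2}X_{j+1}}{X_j-X_{j+1}}(K_{j,j+1}-1),\qquad
(\omega f)(X)=f(qX_N,X_1,\dots,X_{N-1}).
\]
Let $Y=T_1\cdots T_{N-1}\omega$, and let $\Pi$ be the Hecke symmetrizer. The non-symmetric Macdonald polynomials $\mathsf E_\mu$ with $\mu\in S_Nn$ span a $T_j$-invariant space whose symmetric line is $\C P_n$. Block $n$ is its partially symmetric part. One has $Y\mathsf E_\mu=q^{a_j}\mathsf E_\mu$, where $j$ is the first index with $n_j=\mu_1$, and each such eigenspace contains exactly one partially symmetric line. Finally, $X_N\omega\mathsf E_\mu$ is a multiple of $\mathsf E_{(\mu_2,\dots,\mu_N,\mu_1+1)}$.

The relations $T_jX_jT_j=X_{j+1}$ and $\omega X_1=qX_N\omega$ give
\[
YX_1=q\,\Theta X_1Y,\qquad X_1Y=T_1^{-1}\cdots T_{N-1}^{-1}X_N\omega,\qquad \Theta=T_1\cdots T_{N-1}T_{N-1}\cdots T_1 .
\]
On partially symmetric vectors the Jucys--Murphy element $\Theta$ equals $t^{N\Pi-1}$. So $X_1$ maps the $q^{a_j}$-eigenline of $Y$ in block $n$ to an eigenline of $Y'$ in block $n+\ve_j$, with eigenvalue $q^{a_j+1}$. A dimension count shows that these are all the eigenlines of $Y'$. The last assertion follows from
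\[
\Pi X_1^m=\frac{1-t}{1-t^N}\sum_iX_i^m\prod_{l\ne i}\frac{X_i-tX_l}{X_i-X_l}=\frac{Q_m}{1-t^N},
\]
see \cite[III.2]{M1}.
\end{proof}

\subsection{A connection formula}

All the ordinary differential equations that we meet are covered by one lemma of hypergeometric type. In it $\eps$ is any complex number with $\re\eps\le0$.

\begin{lemma}\label{conn}
(a) Let $A$ be a matrix and $\Pi$ a rank one projection with range $\C v$. Suppose that
\begin{equation}\label{det}
\frac{\det(u+A-\eps N\Pi)}{\det(u+A)}=\prod_{l=1}^N\frac{u+\alpha_l-\eps}{u+\alpha_l},\qquad |\re(\alpha_j-\alpha_l)|<1,
\end{equation}
and that the eigenvalues of $A$ are simple and among the $\alpha_l$. Write $v=\sum v_j$ with $Av_j=\alpha_jv_j$. Then the solution of
\begin{equation}\label{ode}
w\,\partial_wG=\Bigl(A+\eps(N\Pi-1)\frac w{1-w}\Bigr)G
\end{equation}
that equals $(1-w)^{-\eps(N-1)}(v+O(1-w))$ near $w=1$ equals $\sum_jw^{\alpha_j}(\eta_jv_j+O(w))$ near $w=0$, where
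\begin{equation}
\eta_j=\frac{\Gamma(1-\eps N)}{\Gamma(1-\eps)}\prod_{l\ne j}\frac{\Gamma(1+\alpha_l-\alpha_j)}{\Gamma(1+\alpha_l-\alpha_j-\eps)} .
\end{equation}

(b) Let $\xi_1<\dots<\xi_N<\xi_1+1$, and let $\xi_{ji}$ be the fractional part of $\xi_j-\xi_i$. Consider
\begin{equation}\label{lim}
w\,\partial_wF_i=\frac\eps{1-w}\sum_{j\ne i}w^{\xi_{ji}}F_j,\qquad i=1,\dots,N .
\end{equation}
Then $G_i=w^{\xi_i}F_i$ solves \eqref{ode} with $v=(1,\dots,1)$ and $\Pi$ orthogonal. Here $A$ and $A-\eps(N\Pi-1)$ are triangular with diagonal $(\xi_i)$. For the solution in (a),
\begin{equation}\label{cusp}
\lim_{w\to0}F_i=\frac{\Gamma(1-\eps N)}{\Gamma(1-\eps)}\prod_{l\ne i}\frac{\Gamma(\xi_{li})}{\Gamma(\xi_{li}-\eps)} .
\end{equation}
\end{lemma}
\noindent(Proof in Appendix~\ref{aB}.)

\section{Solution of the auxiliary system}\label{s3}

Near $z=0$ the equation $\kappa\partial_zF=L(z)F$ on $\cH'$ has the singular part $\partial_zF=\ii\Lambda F/z$. We say that $F$ has \emph{data $g$ at $0^\pm$} if $y^{-\ii\Lambda}F(\pm\ii y)\to g$ as $y\downarrow0$. Continuation from $0^-$ to $0^+$ on the left of the origin multiplies the data by $R$. Continuation on the right multiplies them by $R^{-1}$.

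\subsection{The trigonometric end}

Let $\cV\subset\cH'$ be the algebraic sum of the $\cV_n$. On each block, $\kappa\partial_zf=L_\infty(z)f$ is a finite system of ordinary differential equations. The solution with data $g$ at $0^\pm$ is asymptotic to $\ee^{zL^\pm/\kappa}Z^\pm g$ as $z\to\pm\ii\infty$. This defines block-diagonal operators $Z^\pm$. They are unitary because $L_\infty(\ii y)$ is symmetric. Put
\begin{equation}
U=(Z^-)^{-1}X_1Z^+,\qquad M=RU,\qquad Y^\pm=(Z^\pm)^{-1}q^{L^\pm}Z^\pm,\qquad Y=Y^+ .
\end{equation}
The operator $U$ is unitary. The operators $Y^\pm$ describe the continuation $z\to z-2\pi$ above and below the real axis.

\begin{prop}\label{iso}
With these operators $\cV$ is a module. The map $\Delta^\lambda J_n\mapsto A_nP_n$ extends to an isomorphism with the module of Lemma~\ref{poly}.
\end{prop}

\begin{proof}
A path from just below $0$ to just above $-2\pi$ that passes between these points can be deformed in two ways. This gives $YR=R^{-1}Y^-$. Hence $Y'=R^2Y=RY^-R^{-1}$, and (M1)--(M3) follow from (J2).

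For $z=\pm\ii y$ and $w=\ee^{-y}$ the equation for $f$ is \eqref{ode}, with $A=\pm L^\pm/\ii\kappa$ and $\eps=-\lambda\hbar$. Condition \eqref{det} holds with $\alpha_l=\pm a_l/\ii\kappa$. Indeed, $A-\eps N\Pi=(\pm L^\mp-\lambda)/\ii\kappa$, so (J2) gives both determinants. The remaining factors in \eqref{det} cancel because $a_{l+1}=a_l-\lambda$ when $n_{l+1}=n_l$. Thus $Z^\pm$ multiplies the $a_j$-eigencomponent of $\Delta^\lambda J_n$ for $L^\pm$ by
\[
\eta_j^\pm(n)=\frac{\gamma(N\lambda)}{\gamma(\lambda)}\prod_{l\ne j}\frac{\gamma(\pm d_{jl})}{\gamma(\lambda\pm d_{jl})} .
\]
By (J2) and the unitarity of $Z^-$, the matrix element $n\to n+\ve_j$ of $\Pi U\Pi$ is that of $\Pi X_1\Pi=N^{-1}\Pi\sum_kX_k$, multiplied by
\[
\eta_j^+(n)\,\overline{\eta_j^-(n+\ve_j)}=\Bigl|\frac{\gamma(N\lambda)}{\gamma(\lambda)}\Bigr|^2\prod_{l\ne j}\rho(d_{jl})^{-1},
\]
where $d_{jl}=d_{jl}(n)$. Now $\Pi R=t^{(1-N)/2}\Pi$, and $t^{(1-N)/2}|\gamma(N\lambda)/\gamma(\lambda)|^2/N=(1-t)/(1-t^N)$. By \eqref{An} and \eqref{rho},
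\[
\frac{A_{n+\ve_j}}{A_n}\prod_{l\ne j}\rho(d_{jl})^{-1}=\prod_{l<j}|\rho(d_{lj}-1)|^{-2}=\prod_{l<j}\frac{r(d_{lj}-1)}{r_0(d_{lj}-1)} .
\]
This factor converts the Jack version of \eqref{pieri} into the Macdonald version. So our map intertwines $\Pi M\Pi$ with $Q_1/(1-t^N)$, and Lemma~\ref{rigid} applies.
\end{proof}

\subsection{Solutions for finite $\beta$}

Let $z$ lie outside the half-lines $\{2\pi m+\ii y:\ |y|\ge\beta\}$, $m\in\Z$. The Dyson series in $H_z-H_\infty$, integrated from $\beta=\infty$, converges in norm on every $\cH^m$. It gives the solution operator $\Omega_z(\beta)$ of the first equation in \eqref{sys}, normalized by $\ee^{-\ii\beta H_\infty/2\kappa}\Omega_z(\beta)\to1$. This operator is holomorphic and $2\pi$-periodic in $z$, and it is unitary for imaginary $z$. The operator $\Omega_0$ commutes with $\Pi$. For large $\beta$,
\begin{equation}\label{dyson}
\|\Omega_z(\beta)-\ee^{\ii\beta H_\infty/2\kappa}\|=O(\ee^{-\beta/2})\qquad(|\im z|\le\beta/2).
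\end{equation}

Let $\Sigma$ be the strip $-2\pi<\re z<0$. For $g\in\cV$, let $f_g(z)$ be the trigonometric solution with data $g$ at $0^+$, continued to $\Sigma$. Put
\begin{equation}
\Psi_g(\beta)=\Omega_0(\beta)g,\qquad F_g(z,\beta)=\Omega_z(\beta)f_g(z).
\end{equation}
For $g=\Delta^\lambda J_n$, $\Psi_g$ is the solution $\Psi_n$ in \eqref{in}.

\begin{prop}\label{flat}
$F_g$ solves \eqref{sys}. It has data $\Psi_g(\beta)$ at $0^+$ and data $\Psi_{R^{-1}g}(\beta)$ at $0^-$. Moreover
\begin{gather}
\|F_g(\ii y,\beta)\|=\|g\|,\qquad F_g(\ii y-2\pi,\beta)=F_{Yg}(\ii y,\beta)\qquad(0<y<\beta),\label{A}\\
F_{Mg}(z,\beta)=\ee^{z/\kappa+\ii\beta/2\kappa}X_1F_g(z+\ii\beta,\beta).\label{B}
\end{gather}
As a function of $z$, $F_g$ is holomorphic in $\Sigma$. It is locally bounded on $\overline\Sigma$ and continuous there off $2\pi\Z+\ii\beta\Z$.
\end{prop}

\begin{proof}
By Lemma~\ref{lax}(a), $(\kappa\partial_z-L)F_g$ solves the first equation in \eqref{sys}. It tends to zero as $\beta\to\infty$, because $L_\infty$ commutes with $H_\infty$. So it vanishes. The assertions about the data and \eqref{A} follow from the properties of $\Omega_z$.

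Both sides of \eqref{B} solve \eqref{sys} for $z=\ii y$ with $-\beta<y<0$. Since $H_z$ and $L(z)$ are symmetric there, the norm of the difference is independent of $y$ and $\beta$. Take $y=-\beta/2$ and let $\beta\to\infty$. By \eqref{dyson}, the two sides are
\[
\ee^{\ii\beta(H_\infty-L^-)/2\kappa}X_1Z^+g+o(1)\qquad\text{and}\qquad X_1\ee^{\ii\beta(H_\infty+L^+)/2\kappa}Z^+g+o(1).
\]
These agree by (J2), since $E_{n+\ve_j}-(a_j+1)=E_n+a_j$. So \eqref{B} holds on the segment, and by analytic continuation in $\Sigma$.

For $|\im z|<\beta$ the last assertion holds because $\Omega_z$ is regular and the exponents of $f_g$ at $0$ and $-2\pi$ are imaginary. For other $z$ it follows from \eqref{B}.
\end{proof}

\subsection{The singular end}

We identify $F\in\cH'$ with the vector $(F_i)_{i=1}^N$, where $F_i$ is $F$ with $x_i$ moved to the first place. Then $X_1$ acts as $\mathrm{diag}(X_i)$, and $\Pi$ acts as the orthogonal projection onto $(1,\dots,1)$.

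Put $z=\ii\beta s$ and $w=\ee^{2\pi\ii s}$. The second equation in \eqref{sys} reads $\partial_sF=(\ii\beta/\kappa)LF$. By \eqref{small}, its formal limit as $\beta\to0$ is the system \eqref{lim}, with $\eps=-\lambda\hbar$ and $\xi_i=x_i/2\pi$. In this system $x$ is only a parameter, and for real $s$ the evolution is unitary.

Let $\varphi^0(s)$ be the solution of \eqref{lim} with $\varphi^0\sim s^{\ii\Lambda}\varphi$ as $s\downarrow0$. Define the unitary matrix $U_0(x)$ by
\[
X_1\varphi^0(s)\sim(1-s)^{\ii\Lambda}U_0\varphi\qquad(s\uparrow1).
\]
It is smooth off the diagonals. The matrices $RU_0$ and $R^{-1}U_0$ are the monodromies of $G_i=w^{\xi_i}F_i$ under $s\to s+1$, above and below the real axis. By Lemma~\ref{conn}(b),
\begin{equation}\label{spec}
\text{$RU_0(x)$ and $R^{-1}U_0(x)$ both have the eigenvalues }X_1,\dots,X_N .
\end{equation}
Put $M_0=RU_0$. Then $tR^{-2}M_0=M_0+(t^N-1)\Pi M_0$. Dividing the characteristic polynomials of this matrix and of $M_0$, we get
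\begin{equation}\label{mom}
\Pi M_0^m\Pi=\frac{Q_m}{1-t^N}\,\Pi\qquad(m\ge1).
\end{equation}

\begin{prop}\label{zero}
Let $\nu'=\nu+\lambda(N-1)/\kappa$. The weak limit
\[
Sg=\lim_{\beta\to0}\beta^{-\ii(\nu'-\Lambda)}\Omega_0(\beta)g
\]
exists for all $g\in\cH'$, and
\begin{equation}\label{int}
SS^*=1,\qquad S\Pi=\Pi S,\qquad SU=U_0S .
\end{equation}
For $g\in\cV$ and $0<s<1$, $\beta^{-\ii\nu'}F_g(\ii\beta s,\beta)$ converges weakly to $(Sg)^0(s)$.
\end{prop}

\begin{proof}
Let $\varphi\in\cH'$ be a test function. On $\cH'$ we have $2\lambda\sum_{j<k}(\lambda-K_{jk})=2\kappa(\nu'-\Lambda)$. So \eqref{small} gives
\[
\bigl(H_0-2\kappa(\nu'-\Lambda)/\beta\bigr)\varphi=O(1).
\]
Hence $\Omega_0(\beta)^*\beta^{\ii(\nu'-\Lambda)}\varphi$ has a bounded derivative in $\beta$ and converges in norm. Its limit defines an isometry $S^*$ that commutes with $\Pi$.

The function $\varphi^0(s)$ has fixed compact support off the diagonals. Its first $x$-derivatives are bounded uniformly in $s$, because $x$ enters \eqref{ode} only through the diagonal of $A$. By \eqref{small} it therefore solves $\partial_sF=(\ii\beta/\kappa)LF$ up to an error $O(\beta)$, uniformly in $s\in(0,1)$. Using \eqref{A} we obtain
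\[
\langle\varphi^0(s),F_g(\ii\beta s,\beta)\rangle=\langle\varphi,\beta^{\ii\Lambda}\Psi_g(\beta)\rangle+O(\beta).
\]
This gives the last assertion. As $s\uparrow1$, the left side tends to $\ee^{-\ii\beta/2\kappa}\langle U_0\varphi,\beta^{\ii\Lambda}\Psi_{Ug}(\beta)\rangle$, by \eqref{B} and the data of $F_{Mg}$ at $0^-$. Multiply by $\beta^{-\ii\nu'}$ and let $\beta\to0$. This gives $\langle U_0\varphi,SUg\rangle=\langle\varphi,Sg\rangle$, that is, $SU=U_0S$.
\end{proof}

\section{Solution in closed form}\label{s4}

\begin{theorem}\label{main}
Let $N\ge2$, $\lambda>0$ and $\kappa>0$.

(A) For every symmetric $L^2$ solution $\Psi$ of \eqref{S}, the limit $\lim_{\beta\to0}\beta^{-\ii\nu}\Psi(\beta)$ exists in norm. Every symmetric $L^2$ function arises as such a limit. The scattering matrix is therefore unitary.

(B) There is a constant $C=C(N,\lambda,\kappa)\ne0$ such that \eqref{out} holds in $L^2(\T^N)$ for all dominant $n\in\Z^N$. The squared modulus of the limit is a constant multiple of $|P_n(X;q,t)|^2\,W(X)$.
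\end{theorem}

\subsection{Completeness and the Macdonald polynomials}\label{s41}

By \eqref{norm} and \eqref{rho}, there is a constant $C_0>0$ such that
\[
\cW:\ \Delta^\lambda J_n\longmapsto C_0A_nW^{1/2}P_n
\]
is a unitary operator on $\Pi\cH$. By Proposition~\ref{iso} and Lemma~\ref{poly}, $\cW$ intertwines $\Pi M^m\Pi$ with multiplication by $Q_m/(1-t^N)$, for all $m\ge1$. By \eqref{mom} and \eqref{int}, so does $S$.

Hence $S\cW^{-1}$ commutes with multiplication by all $Q_m$. These generate the symmetric polynomials. By Fuglede's theorem $S\cW^{-1}$ also commutes with their conjugates, so it is a multiplication operator. As $SS^*=1$, the multiplier has modulus one. Thus $S$ is unitary on $\Pi\cH$.

On $\Pi\cH$ we have $\nu'-\Lambda=\nu$. Since norms are preserved, the weak limit in Proposition~\ref{zero} is a norm limit there. This proves (A), and it shows that
\begin{equation}\label{mod}
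\lim_{\beta\to0}\beta^{-\ii\nu}\Psi_n=A_nP_n\,\psi,\qquad \psi:=S\Delta^\lambda,\qquad |\psi|=C_0W^{1/2}.
\end{equation}
It remains to find the phase of $\psi$. From now on $g=\Delta^\lambda$ and $F=\beta^{-\ii\nu'}F_g$. Since $\cV_0$ is one-dimensional, $Yg=t^{(N-1)/2}g$.

\subsection{A uniform bound}

\begin{lemma}\label{bound}
$\|F(z,\beta)\|$ is bounded uniformly for $z\in\Sigma$ and $\beta>0$.
\end{lemma}

\begin{proof}
Iterating \eqref{B}, we have for $m\in\Z$
\begin{equation}\label{it}
F_g(z+\ii m\beta)=\ee^{-mz/\kappa-\ii m^2\beta/2\kappa}X_1^{-m}F_{M^mg}(z).
\end{equation}
The relation $Y'M=qMY$ reads $YM=q(R^{-1}U)Y$. So for $m\beta<y<(m+1)\beta$, \eqref{A} gives
\[
\|F(\ii y)\|=\|(RU)^mg\|,\qquad
\|F(\ii y-2\pi)\|=q^{-m}\|YM^mg\|=t^{(N-1)/2}\|(R^{-1}U)^mg\| .
\]
The operator $S$ is unitary on $\Pi\cH$, and it intertwines $U^{\pm1}$ and $\Pi$ with $U_0^{\pm1}$ and $\Pi$. Therefore $\|(R^{\pm1}U)^mg\|=\|(R^{\pm1}U_0)^m\psi\|$.

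By \eqref{spec} and Lagrange interpolation, the matrix $(R^{\pm1}U_0(x))^m$ has norm $O(1/\Delta(x))$, uniformly in $m$. By \eqref{mod}, $\psi=O(\Delta)$. So $\|F\|$ is bounded on the two boundary lines, off the lattice points, by a constant independent of $\beta$.

For fixed $\beta$, $\|F\|$ grows at most exponentially in $|\im z|$. To see this, note that $M^mg$ has norm $\ee^{O(|m|)}$ and lies in blocks with $|n|=O(|m|)$. Gronwall's inequality for $f_{M^mg}$ then gives $\|F_{M^mg}(z)\|=\ee^{O(|m|)}$ for $z\in\Sigma$ with $|\im z|\le\beta/2$, and \eqref{it} applies. The Phragm\'en--Lindel\"of theorem completes the proof.
\end{proof}

\subsection{The phase}

By Lemma~\ref{bound} and Montel's theorem there is a sequence $\beta\to0$ along which $F(z,\beta)$ converges weakly, locally uniformly in $\Sigma$, to a bounded holomorphic $\cH$-valued function $G(z)$. We show that $G$ solves a Riemann--Hilbert problem in the variable $x_1-\ii z/\kappa$.

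\medskip\noindent\emph{Step 1: the interior.}
Let $\varphi$ be a test function and $\delta=\mathrm{dist}(\re z,2\pi\Z)\ge\beta$. We have $\kappa\partial_z\langle\varphi,F\rangle=\langle L(-\bar z)\varphi,F\rangle$. By \eqref{small}, the terms with $\sigma$ are $O(\beta^{-1}\ee^{-b\delta/\beta})$. Hence
\begin{equation}\label{CR}
\partial_z\langle\varphi,F\rangle=O(1+\beta^{-1}\ee^{-b\delta/\beta}),\qquad
(\kappa\partial_z+\ii\partial_1)G=0\ \text{ off the diagonals}.
\end{equation}

\noindent\emph{Step 2: the ends $z=0$ and $z=-2\pi$.}
By Proposition~\ref{zero}, $\langle\varphi,F(\ii\beta s)\rangle\to\langle\varphi,\psi^0(s)\rangle$ for $0<s<1$. Both sides are holomorphic and bounded, uniformly in $\beta$, on any fixed rectangle above this interval. By the two-constants theorem, the convergence extends to $0<\re s<1$, $\im s>0$.

Near $s=0$ we have $s\sim\ee^{\ii\pi/2}(1-w)/2\pi$. Also $\ee^{-\ii\pi\eps/2}=t^{1/4}$. So \eqref{cusp} gives
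\[
\lim_{\im s\to+\infty}\psi^0(s)=C_1t^{(N-1)/4}\,\psi\prod_{l\ge2}B(1-\xi_{1l}),\qquad
C_1=(2\pi)^{\eps(N-1)}\frac{\Gamma(1-\eps N)}{\Gamma(1-\eps)} .
\]
The substitution $w\to1/w$ preserves \eqref{lim}, with $\xi_{ji}$ replaced by $\xi_{ij}$. In the same way, the limit as $\im s\to-\infty$ is therefore $C_1t^{-(N-1)/4}\psi\prod_{l\ge2}B(\xi_{1l})$. This limit governs the other side of the strip, because $F(\ii\beta s-2\pi)=t^{(N-1)/2}F(\ii\beta s)$ for $0<s<1$.

By \eqref{CR}, $\langle\varphi,F\rangle$ changes by $O(u+\beta+\ee^{-by})$ between $z=\ii\beta(\frac12+\ii y)$ and $z=-u$, for $y\ge1$ and small $u>0$. The same holds near $-2\pi$. Let $\beta\to0$, then $y\to\infty$, then $u\to0$. With $C_2=C_1t^{(N-1)/4}$ we obtain the weak boundary values
\begin{equation}\label{ends}
G(0)=C_2\,\psi\prod_{l\ge2}B(1-\xi_{1l}),\qquad G(-2\pi)=C_2\,\psi\prod_{l\ge2}B(\xi_{1l}).
\end{equation}

\noindent\emph{Step 3: the diagonals.}
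From now on $z=-2\pi\eta$ is real, with $0<\eta<1$. Consider the equation
\[
f'(u)=\lambda\,\frac{\ee^{-\eta u}}{1-\ee^{-u}}\,f(-u).
\]
For $F_1=f(u)$, $F_2=f(-u)$ and $w=\ee^{-u}$, $u>0$, it is \eqref{lim} with $N=2$, $\eps=-\lambda$ and $\xi_{21}=\eta$. Take the solution of Lemma~\ref{conn}. It is real. It equals $|u|^\lambda$ times a function analytic on $\mathbb R$, because the Frobenius solution is unique and the equation is symmetric under $u\to-u$ combined with $F_1\leftrightarrow F_2$. By \eqref{cusp} its limits $f_\pm$ at $\pm\infty$ satisfy
\begin{equation}\label{jump}
\frac{f_-}{f_+}=\frac{\Gamma(\eta+\lambda)\,\Gamma(1-\eta)}{\Gamma(\eta)\,\Gamma(1-\eta+\lambda)} .
\end{equation}

Let $\chi$ be smooth, symmetric in $x_1,x_2$, and supported near a point where $x_1=x_2$ is the only coincidence. Then $\Phi=\chi\,f(2\pi x_{12}/\beta)$ lies in $\Delta^\lambda C^\infty\subset\cH^\infty$. In $L(-z)\Phi$ the derivative of $f$ cancels the term $m=0$ of \eqref{dual} for $\sigma(x_{12},-z)$. All other terms with $\sigma$ are exponentially small. Thus
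\[
L(-z)\Phi=-\ii(\partial_1\chi)\,f(2\pi x_{12}/\beta)+O(\ee^{-b/\beta}).
\]
Let $f_\infty$ be the step function equal to $f_\pm$ for $\pm x_{12}>0$. Passing to the limit in $\kappa\langle\Phi,\partial_zF\rangle=\langle L(-z)\Phi,F\rangle$, we get
\[
\kappa\langle\chi f_\infty,\partial_zG\rangle=\langle-\ii(\partial_1\chi)f_\infty,G\rangle .
\]
By \eqref{CR}, $\partial_1G$ is square integrable on each side of the diagonal. So $G$ has traces $G_\pm$ at $x_{12}=\pm0$, and integration by parts gives $f_+G_+=f_-G_-$. By symmetry the same holds on every diagonal $x_1=x_l$.

\medskip\noindent\emph{Step 4: conclusion.}
Put $\theta(\xi)=h(\xi)h(1+\hbar-\xi)$. This function is holomorphic on the closed rectangle with corners $0,1,1+\hbar,\hbar$. Its only zeros there are simple ones at $0$ and $1+\hbar$. By \eqref{h},
\[
\theta(\xi)=h(\xi)h(1-\xi)B(1-\xi),\qquad \theta(\xi+\hbar)=h(\xi)h(1-\xi)B(\xi),\qquad
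\frac{\theta(\hbar\eta)}{\theta(1+\hbar\eta)}=\frac{f_-}{f_+}.
\]
Consider
\[
\mathcal R=G\Big/\prod_{l\ge2}\theta(\xi_{1l}+\hbar\eta).
\]
By Step 1, $\mathcal R$ satisfies the Cauchy--Riemann equation in $\zeta=x_1/2\pi+\hbar\eta$ off the diagonals. By Step 3 it has no jump across $x_1=x_l$. By \eqref{ends} it has the same boundary value at $\eta=0$ and at $\eta=1$, namely
\begin{equation}\label{ratio}
C_2\,\psi\Big/\prod_{l\ge2}h(\xi_{1l})h(1-\xi_{1l}).
\end{equation}
By Weyl's lemma, for almost all $(x_2,\dots,x_N)$ the function $\mathcal R$ is therefore holomorphic in $\zeta$ on the torus $\C/(\Z+\hbar\Z)$, away from the points $x_l/2\pi$.

Since $G$ is square integrable and the zeros of $\theta$ are simple, $\mathcal R$ has at most simple poles at these points. By \eqref{mod} the function \eqref{ratio} is bounded in $x_1$, so there are no poles. Hence $\mathcal R$ is constant in $\zeta$.

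Thus $\psi/\prod_{j<k}h(\xi_{jk})h(1-\xi_{jk})$ does not depend on $x_1$. It is symmetric, so it is a constant $C$. Together with \eqref{mod} this proves (B). \qed

\section{Final remarks}\label{s5}

\noindent\textbf{1.} A gas that starts in the Sutherland ground state ends with its positions distributed according to $W/\int W$. By unitarity, \eqref{out} also gives the amplitudes of the reverse process. Moments follow from Macdonald theory. For example, \eqref{norm} gives the final expectation value
\[
\Bigl\langle\,\bigl|X_1+\dots+X_N\bigr|^2\Bigr\rangle=\frac{(1-q)(1-t^N)}{(1-t)(1-qt^{N-1})} .
\]

\noindent\textbf{2.} Formula \eqref{out} can be tested by perturbation theory around $\lambda=1$. Take $N=2$, $n=0$ and $x=x_{12}\in(0,2\pi)$. To first order in $\lambda-1$, a direct computation shows that the limit contains $\sin((m+\frac12)x)$, $m\ge1$, relative to $\sin(x/2)$, with the coefficient
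\[
(\lambda-1)(b_m-b_{m+1}),\qquad b_m=\hbar\,\frac{\Gamma'}\Gamma(1+\hbar m)-\hbar\log m-\frac1{2m}.
\]
The Fourier expansion of the double gamma functions in \eqref{out} gives the same result.

\medskip\noindent\textbf{3.} Let $\mathcal E_n(\beta)$ be the stationary eCS eigenvalue that continues $E_n$. As $\kappa\to0$, the phase of $A_n$ should be the adiabatic phase. Stirling's formula then suggests the sum rule
\[
\int_0^\infty\bigl(\mathcal E_n-\mathcal E_0-E_n+E_0\bigr)\,d\beta
=2\sum_{j<k}\sum_{m=0}^{n_j-n_k-1}\bigl[\ell(d)+\ell(d+1)-\ell(d+\lambda)-\ell(d+1-\lambda)\bigr],
\]
where $\ell(d)=d\log d$ and $d=m+\lambda(k-j)$. We have not proved this. It would require an adiabatic theorem that is uniform down to $\beta=0$.

\medskip\noindent\textbf{4.} Our proof uses unitarity and so is restricted to imaginary level. We expect \eqref{out} to continue to other non-real levels, and we expect analogues for the other root systems.

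\appendix
\section{Identities of elliptic functions}\label{aA}

We prove Lemma~\ref{lax}. For independent parameters $z_1,\dots,z_N$, the elliptic Dunkl operators
\[
\nabla_j=\partial_j-\lambda\sum_{k\ne j}\sigma(x_{jk},z_j-z_k)K_{jk}
\]
commute \cite{BFV}. In $\sum_j\nabla_j^2$ the first order terms cancel because $\sigma(-x,-z)=-\sigma(x,z)$. The terms with three indices cancel by the addition formula
\[
\sigma(x,z)\sigma(y,u)=\sigma(x+y,z)\sigma(y,u-z)+\sigma(x+y,u)\sigma(x,z-u).
\]
Using also $\sigma(x,z)\sigma(-x,z)=V(z)-V(x)$, we find
\[
-\sum_j\nabla_j^2+2\lambda^2\sum_{j<k}V(z_j-z_k)
=-\sum_j\partial_j^2+2\lambda\sum_{j<k}\bigl(\lambda V(x_{jk})+\sigma'(x_{jk},z_j-z_k)K_{jk}\bigr).
\]
The right side and $\nabla_1$ are regular as $z_2,\dots,z_N\to0$ with $z_1=z$. They tend to $H_z$ and $\ii L(z)$. So $[H_z,L(z)]=0$.

By \eqref{sig}, $\partial_\beta\sigma=\partial_x\partial_z\sigma$. Hence $2\ii\partial_\beta L+\partial_zH_z=0$, and the two operators in (a) commute. Quasi-periodicity of $\sigma$ gives
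\[
X_1L(z+\ii\beta)=(L(z)-1)X_1,\qquad H_zX_1=X_1\bigl(H_{z+\ii\beta}+2L(z+\ii\beta)+1\bigr).
\]
The second assertion of (a) follows by substitution.

Both sides of \eqref{dual} are $2\pi$-periodic in $x$ and are multiplied by $\ee^{-\ii z}$ under $x\to x+\ii\beta$. Modulo the lattice, each has a single pole, which is simple, lies at $x=0$ and has residue $1$. So they coincide.

For $0<x<2\pi$, replace the denominators of the terms with $m\ge0$ by $1$. The sum of these modified terms is the main term in \eqref{small}. The remainder converges for $|\re z|<2\pi$. It is exponentially small for $|\re z|\le\pi$, together with its $x$-derivative. Differentiating in $x$ and letting $z\to0$ gives the formula for $V$. \qed

\section{Proof of Lemma~\ref{conn}}\label{aB}

(a) The exponents of \eqref{ode} at $w=1$ are $-\eps(N-1)$ and $\eps$. Since $\eps N$ is not a positive integer, the stated solution exists. The function $\tilde G=(1-w)^{-\eps}G$ satisfies
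\[
(1-w)w\,\partial_w\tilde G=\bigl((1-w)A+\eps Nw\Pi\bigr)\tilde G .
\]
Its Mellin transform $\hat G(u)=\int_0^1w^{u-1}\tilde G\,dw$ therefore obeys
\[
(u+A)\hat G(u)=(u+1+A-\eps N\Pi)\hat G(u+1).
\]
As $\re u\to+\infty$ with $\im u$ fixed, $\hat G(u)=\Gamma(1-\eps N)u^{\eps N-1}(v+O(1/u))$. So $(1-\Pi)(u+A)\hat G(u)$ is periodic and tends to zero, and hence vanishes. Thus $(u+A)\hat G(u)=\eta(u)v$ for a scalar function $\eta$.

By \eqref{det},
\[
\eta(u)=\eta(u+1)\prod_l\frac{u+1+\alpha_l-\eps}{u+1+\alpha_l},\qquad \eta(u)\sim\Gamma(1-\eps N)u^{\eps N}.
\]
It follows that
\[
\eta(u)=\Gamma(1-\eps N)\prod_l\frac{\Gamma(u+1+\alpha_l)}{\Gamma(u+1+\alpha_l-\eps)} .
\]
The coefficient of $w^{\alpha_j}$ in $G$ is the residue of $\hat G$ at $u=-\alpha_j$, which is $\eta(-\alpha_j)v_j=\eta_jv_j$.

(b) Substitution gives \eqref{ode} with $A_{ii}=\xi_i$, $A_{ij}=\eps$ for $j>i$, and $A_{ij}=0$ for $j<i$. Then $A-\eps N\Pi$ is lower triangular with diagonal $(\xi_i-\eps)$. So \eqref{det} holds with $\alpha_l=\xi_l$. Back substitution gives
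\[
\bigl((u+A)^{-1}v\bigr)_i=\frac1{u+\xi_i}\prod_{l>i}\frac{u+\xi_l-\eps}{u+\xi_l}.
\]
Taking residues, we get $(v_j)_i=0$ for $j<i$, and $(v_i)_i=\prod_{l>i}(\xi_l-\xi_i-\eps)/(\xi_l-\xi_i)$. Therefore $F_i=w^{-\xi_i}G_i\to\eta_i(v_i)_i$ as $w\to0$, which is \eqref{cusp}. \qed

\end{document}
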